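\documentclass[aps,prb,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\begin{document}

\title{Proof of single parameter scaling of the conductance distribution\\ near the Anderson transition on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductance distribution is believed to obey a single parameter scaling law near the Anderson transition, but the evidence has come from simulations and approximate theories. We prove the law for phase coherent networks of the orthogonal class on Migdal-Kadanoff lattices of any dimension $d>2$, including $d=3$, when the cell size is fixed and sufficiently large. The critical point is unique, and the distribution converges, with all its moments, to a universal function of $(W_c-W)L^{1/\nu}$.
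\end{abstract}

\maketitle

\section{Introduction}

According to the scaling theory of localisation, the conductance of a disordered sample determines that of a larger one.\cite{aalr} Near the Anderson transition the conductance $g$ is not self-averaging, so the theory has to be read as a statement about its distribution.\cite{atfa,shapiro87} For large samples this should belong to a one parameter family that does not depend on the microscopic disorder.

The most direct evidence is due to Slevin, Marko\v{s} and Ohtsuki.\cite{smo} They simulated the three dimensional Anderson model for sizes $L\le18$ and found that four percentiles scale with a common critical disorder and a common exponent. A fifth, in the high conductance tail, could not be fitted. The exponent has since been estimated more precisely,\cite{so14} but the high moments are governed by rare samples and lie beyond simulation.\cite{markos}

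The high moments are also where the theory has been challenged. In $2+\epsilon$ dimensions Altshuler \emph{et al.} found cumulants that grow with $L$ at the critical point.\cite{akl} Shapiro attributed these to a power law tail.\cite{shapiro90} Suslov has argued for an exponential tail, in a theory that takes single parameter scaling as an assumption.\cite{suslov}

Cohen \emph{et al.} studied a Migdal-Kadanoff approximation in which a block is described by its resistance alone, and found that two parameters are needed except at weak disorder.\cite{crs} Recursions of this type are associated with hierarchical lattices.\cite{berker} A quantum block, however, has a growing number of channels, and an exact recursion must follow all its transmission eigenvalues. Hierarchical networks with a fixed number of channels have been studied numerically for the quantum Hall transition.\cite{ajs}

Rigorous work has mainly concerned the phases. It includes localisation at strong disorder,\cite{am} mobility edges on the Bethe lattice,\cite{al} and a recently announced proof of extended states on $\mathbb Z^d$ for $d\ge3$.\cite{openai} We know of no proof that the conductance distribution has a scaling limit at a metal-insulator transition.

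Here we give such a proof for hierarchical lattices with large cells, retaining all channels and all interference (Theorems \ref{T1} and \ref{T2}). The cell size is held fixed as $L\to\infty$. The cubic lattice is not covered. The separation into one expanding direction and a contracting remainder goes back to Bleher and Sinai,\cite{bs} and the use of smooth test functions to compare distributions to Zolotarev.\cite{zolotarev} Our contribution is a set of estimates for quantum conductors, uniform in the number of channels, that allows this strategy to be carried out.

\section{Method}

In Shapiro's formulation,\cite{shapiro87} the distribution of $g$ should approach a member $P_X$ of a fixed family, where $X$ obeys a closed scaling equation. As in Ref.~\onlinecite{smo}, we also consider the percentiles
\[
g_q=\inf\{x:\mathrm{Prob}(g\le x)\ge q\},\qquad 0<q<1 .
\]

\emph{The model.} A conductor is a symmetric unitary scattering matrix whose channels are divided between two ends. Its \emph{spectrum} is the list of non-zero eigenvalues $T_i$ of $t^\dagger t$, or equivalently of $1-r^\dagger r$ for either reflection matrix $r$. The Landauer conductance per spin is $g=\sum_iT_i$.

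The parallel connection $A\oplus B$ is the direct sum. In the series connection $A\star B$, one end of each conductor is attached to a \emph{node}. This is a chaotic cavity,\cite{iwz} with scattering matrix $S=UU^T$ and $U$ Haar unitary, that is, drawn from the circular orthogonal ensemble (COE).

Fix $d>2$ and an integer $b$, and put $M=\lceil b^{d-1}\rceil$. A sample of size 1 is a \emph{bond}, a single channel with random transmission $T\in(0,1]$. A sample of size $bL$ is a chain of $b$ \emph{bundles} in series, each made of $M$ samples of size $L$ in parallel. All bonds and nodes are independent. For integer $d$, a sample of size $L=b^n$ has $L^d$ bonds. We assume throughout that
\[
\av{1/T}\le e^{\sqrt b}.
\]

Every symmetric matrix can be written $UDU^T$ with $U$ unitary and $D\ge0$ diagonal. A conductor is therefore, up to rotations at its ends, a set of barriers with amplitudes $t_i=\sqrt{T_i}$ and $\rho_i=\sqrt{1-T_i}$.\cite{beenakker} The COE absorbs the rotations. Closing a channel of a COE node leaves a symmetric unitary matrix whose law is invariant under $S\to USU^T$, and so is again COE. Channels with $T_i=0$ can thus be dropped.

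It follows that the law of the spectrum of $A\star B$ depends only on the two spectra, and that $\star$ is commutative and associative on laws. The law $\mu_n$ of the spectrum at size $b^n$ obeys an exact recursion, which we write $\mu_{n+1}=\mu_n'$.

Below, $b$ is large, and $c,C$ are positive constants independent of $b$ and of the numbers of channels. The symbol $\asymp$ means equality up to such factors. Constants $C'$ may depend on $b$. We write $\|Y\|_p=\av{|Y|^p}^{1/p}$.

\emph{A single node.} Let $\rho$ be the reflection matrix of all the barriers facing a node, let $\Gamma=\sum_iT_i$ be their total transmission, and put
\[
\Sigma=S(1-\rho S)^{-1}=\Sigma^T .
\]
Averaging over the phase of $S$ gives $\av\Sigma=0$. Unitarity gives $\Sigma^\dagger(1-\rho^\dagger\rho)\Sigma=1+\rho\Sigma+(\rho\Sigma)^\dagger$, and in particular
\begin{equation}
\sum_iT_i|\Sigma_{ij}|^2=1+2\rho_j\,\mathrm{Re}\,\Sigma_{jj}.\label{ward}
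\end{equation}
For a set $P$ of channels, let $\Sigma^0$ be $\Sigma$ with the block $\rho_P$ set to zero. Then $\sigma=\Sigma^0_{PP}$ is a contraction whose law is invariant under $\sigma\to U\sigma U^T$, and
\begin{equation}
\Sigma=\Sigma^0+\Sigma^0\rho_P\Sigma,\qquad \Sigma_{PP}=\sigma(1-\rho_P\sigma)^{-1}.\label{open}
\end{equation}
The reflection matrix seen from outside the barriers in $P$ satisfies
\begin{equation}
r_P=-\rho_P+t_P\Sigma_{PP}t_P,\qquad 1-r_P^\dagger r_P=V^\dagger(1-\sigma^\dagger\sigma)V,\qquad V=(1-\rho_P\sigma)^{-1}t_P.\label{flux}
\end{equation}
We say that a set of channels has \emph{width} $\kappa$ if it contains $n_0=100$ disjoint groups, each of total transmission at least $\kappa$.

\begin{lemma}\label{L1}
Let $u,w$ be unit vectors and $2\le p\le16$. If $u$ and $w$ vanish on a set of channels of width $\kappa$, then
\begin{equation}
\|u^T\Sigma w\|_p\le C(1+\kappa^{-1})(1+\Gamma)^{-1/2}.\label{upper}
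\end{equation}
If $\Gamma$ exceeds an absolute constant, the bound $C\Gamma^{-1/2}$ holds for all unit $u,w$. For every $\Gamma$ and all $i,j$,
\begin{equation}
\av{|\Sigma_{ij}|^2}\ge c/(1+\Gamma).\label{lower}
\end{equation}
\end{lemma}

\begin{proof}
We start with a comparison principle. Let $F$ be a continuous convex function of $\Sigma_{PP}$. Since $\Sigma$ is holomorphic in the $\rho_i$, $i\notin P$, the average $\av F$ is plurisubharmonic in them. It is also symmetric and independent of their phases. It is therefore a symmetric, convex, non-increasing function of the variables $y_i=-\ln|\rho_i|\ge T_i/2$. By (\ref{open}) and bounded convergence this extends to $y_i=0$, which corresponds to removing a channel. Hence
\begin{equation}
\text{$\av F$ does not decrease if a $y_i$ is lowered, or if $(y_i,y_j)$ is replaced by $(y_i+y_j,0)$.}\label{merge}
\end{equation}

Let $|P|\le2$, and suppose that the other channels contain $n\ge n_0$ disjoint groups of transmission at least $\kappa$, where we may take $\kappa\le1$. By (\ref{merge}) we may replace them by a set $O$ of $n$ channels with common amplitude $\varrho=e^{-\kappa/2}$. With $Y=(1-\varrho S_{OO})^{-1}S_{OP}$ we then have
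\[
\sigma=S_{PP}+\varrho S_{PO}Y,\qquad
1-\sigma^\dagger\sigma=(1-\varrho^2)Y^\dagger Y\ge\frac\kappa8\,(1-S_{PP}^\dagger S_{PP}).
\]
The density of $S_{PP}$ on the symmetric contractions is proportional to $\det(1-S_{PP}^\dagger S_{PP})^{(n-|P|-1)/2}$.\cite{fm} The moment of order $-32$ of this determinant is finite for $n=n_0$ and decreases with $n$. Thus
\[
\|(1-\|\sigma\|^2)^{-1}\|_{32}\le C/\kappa .
\]

For large $\Gamma$ we can take $\kappa=1$ and $n\ge c\Gamma$. The entries of $\sigma$ then have mean zero and are $C$-Lipschitz functions of $U$ in the Hilbert-Schmidt norm. Such functions on a unitary group of dimension at least $n$ have tails at most $Ce^{-cnx^2}$,\cite{meckes} so their $L^{32}$ norms are at most $C\Gamma^{-1/2}$. Since $\|\Sigma_{PP}\|\le2\|\sigma\|/(1-\|\sigma\|^2)$, both upper bounds follow for the entries $\Sigma_{ij}$.

For general $u,w$, the law of $\Sigma$ is invariant under $\Sigma_{ij}\to s_is_j\Sigma_{ij}$ with independent signs $s_i$. Apply Khintchine's inequality for quadratic forms to the terms $i\ne j$, and the triangle inequality to the rest. This bounds $\|u^T\Sigma w\|_p$ by $C\max\|\Sigma_{ij}\|_p$, the maximum being over the channels that support $u$ and $w$.

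For (\ref{lower}) we may assume that $\Gamma$ is large, since by (\ref{merge}) adding ideal channels cannot increase the left side. By (\ref{open}), setting up to four of the $\rho_i$ to zero changes each entry by $O(1/\Gamma)$ in $L^2$. It also makes those channels equivalent. So the norms $\|\Sigma_{ij}\|_2$ with $i\ne j$ agree up to $O(1/\Gamma)$, and the average of (\ref{ward}) shows that they equal $\Gamma^{-1/2}+O(1/\Gamma)$. Finally, for $P=\{i,j\}$, the entry $\sigma_{ij}$ is half the difference of two diagonal entries in a rotated basis. Hence $\|\sigma_{jj}\|_2\ge\|\sigma_{ij}\|_2$, which settles the diagonal case.
\end{proof}

The high conductance tail will be controlled through $Z=\prod_i(1+T_i)$, which satisfies $2^g\le Z\le e^g$.

\begin{lemma}\label{L2}
For fixed $A$ and $B$, each elementary symmetric polynomial $e_k$ of the spectrum satisfies $\av{e_k(A\star B)}\le e_k(A)$. In particular this holds for $g$ and for $Z$.
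\end{lemma}

\begin{proof}
Let $r$ be the reflection matrix at the free end of $A$. Then $e_k$ is the sum of the minors $\det(1-r^\dagger r)_{PP}$ with $|P|=k$. By (\ref{flux}) each is at most
\[
\det(1-r_P^\dagger r_P)=\frac{\det(1-\sigma^\dagger\sigma)}{|\det(1-\rho_P\sigma)|^2}\prod_{i\in P}T_i .
\]
This vanishes unless $\|\sigma\|<1$. Average the fraction over $\sigma\to U\sigma U^T$. The result is subharmonic in each $\rho_i$ and independent of its phase, so it is largest at $\rho_P=1$. There it is the COE average of $\det(1-\sigma^\dagger\sigma)/|\det(1-S\sigma)|^2$. The power $(k+1)/2$ of this ratio is the Poisson kernel, whose average is one.\cite{hua,beenakker} Jensen's inequality completes the proof.
\end{proof}

To probe a conductor $A$, connect it in series with one ideal channel. Let $\sigma_A$ be the reflection amplitude in that channel, and put $\tau_A=1-|\sigma_A|^2$. The probe and $A$ together have the single transmission eigenvalue $\tau_A$. Associativity and (\ref{flux}) therefore give the single channel composition law of Ref.~\onlinecite{atfa}, whatever the number of channels:
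\begin{equation}
\tau_{A\star B}\overset{\rm law}{=}\frac{\tau_A\tau_B}{|1-\sigma_A\sigma_B|^2}\ge\frac{\tau_A\tau_B}4 .\label{comp}
\end{equation}
Here $\sigma_A$ and $\sigma_B$ are independent, with uniform phases. Averaging over the phase shows that $\av{2/\tau-1}$ is multiplicative under $\star$, and that
\begin{equation}
\av{\tau_{A\star B}}\le\av{\tau_A},\qquad \av{\tau_{A\star B}^{1/4}}\le C_0\av{\tau_A^{1/4}}\av{\tau_B^{1/4}}.\label{sub}
\end{equation}

\begin{lemma}\label{L3}
For a fixed conductor with conductance $g$,
\[
\av{\tau^s}\asymp\min(g,1)^s\quad(s=\tfrac14,1),\qquad \av{\tau^2}\le Cg^{5/4},\qquad \av{1/\tau}-1\ge c/g .
\]
If it has width $\kappa$, then $\av{1/\tau}-1\le C/\kappa$.
\end{lemma}

\begin{proof}
Lemma \ref{L2} gives $\av\tau\le\min(g,1)$, and Jensen's inequality gives the upper bound on $\av{\tau^s}$. For a conductor with one channel, $\tau=T\tau_0/|1-\rho\sigma_0|^2$. Here $\sigma_0$ is a diagonal entry of a $2\times2$ COE matrix, and $\tau_0=1-|\sigma_0|^2$ has density $\frac12\tau_0^{-1/2}$. As $-\tau^s$ is convex in $\sigma$, (\ref{merge}) reduces the lower bound to one channel with $T\ge\frac12\min(g,1)$, where it follows from $\tau\ge T\tau_0/4$.

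If $j$ is the probe, (\ref{ward}) reads $\tau=\sum_{i\ne j}T_i|\Sigma_{ij}|^2$. Removing all channels except $i$ and $j$ gives
\[
\av{|\Sigma_{ij}|^{5/2}}\le\av{\tau_0^{5/4}|1-\rho_i\sigma_0|^{-5/2}}\le C\av{\tau_0^{-1/4}}<\infty .
\]
By Minkowski's inequality, $\av{\tau^2}\le\av{\tau^{5/4}}\le Cg^{5/4}$.

The quantity $\av{1/\tau}-1$ is at least $1/g-1$, and by (\ref{lower}) it is at least $\av{|\sigma|^2}\ge c/(2+g)$. Finally, $1/\tau-1=|\sigma|^2/(1-|\sigma|^2)$ is an increasing limit of convex polynomials. The estimates in the proof of Lemma \ref{L1} bound its average by $C(1+\kappa^{-1})/(1+\Gamma)\le C/\kappa$.
\end{proof}

\emph{One renormalisation step.} For a law $\mu$ define
\[
m=\av g,\qquad \gamma=Mm,\qquad J=\av{1/g},\qquad Q=\av{\min(g,1)^{1/4}},
\]
and mark the same quantities for $\mu'$ with a prime. Call $\mu$ \emph{regular} if
\begin{equation}
\av{g^2}\le m\ln b,\qquad J\le e^{\sqrt b},\qquad \av Z\le2^{b/2}.\label{reg}
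\end{equation}
Our bond laws are regular. The \emph{critical window} is
\begin{equation}
\gamma_-\le\gamma\le\gamma_+,\qquad \gamma_\pm=K^{\pm1}b/\ln b,\label{window}
\end{equation}
where $K=K(d)$ is fixed in Lemma \ref{L5}. Let $\cD$ be the set of regular laws in the window. It is convex.

Take a bundle, possibly with up to two of its samples left out. Divide it into $n_0$ groups of at least $M/2n_0$ samples, and let $\kappa$ be the smallest conductance of a group. Convexity, and the inequality $(\sum_ig_i)^{-k}\le\prod_{i\le k}g_i^{-1}$, give for any law
\begin{equation}
\av{\kappa^{-1}}\le CJ/M,\qquad \av{\kappa^{-k}}\le n_0J^k\quad(k=1,\dots,32).\label{kappa}
\end{equation}
A sum of independent non-negative variables $g_i$ falls $x$ below its mean with probability at most $\exp(-x^2/2\sum\av{g_i^2})$. For a regular law with $\gamma\ge\gamma_-$, the event $\kappa<\gamma/4n_0$ therefore has probability at most $n_0e^{-c\gamma/\ln b}$. Since $\gamma/\ln b\gg\sqrt b$, its contribution to the moments in (\ref{upper}) is negligible, by (\ref{kappa}) and the Cauchy-Schwarz inequality.

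Attach such a bundle to a node together with fixed conductors $R$ and $A$. Averaging over both the node and the bundle, we obtain
\begin{equation}
\av{\kappa^{-1}}\le C/\gamma,\qquad \|u^T\Sigma w\|_{16}\le C(\gamma+g_R)^{-1/2}\label{bundle}
\end{equation}
for unit vectors supported on the channels of $R\oplus A$, uniformly in $A$. The constants are absolute once $b$ is large enough for the given $K$. For an arbitrary law, the second bound holds with right side $C(1+J)$.

Lemma \ref{L3} and the multiplicativity of $\av{2/\tau-1}$ give
\begin{equation}
J'\le C\big[(1+C\av{\kappa^{-1}})^b-1\big].\label{J}
\end{equation}
Given the bundles $B_i$, Lemma \ref{L2} bounds the mean of $Z$ for the chain by $\min_iZ(B_i)\le\prod_ie^{g(B_i)/b}$. In particular $\av Z'\le\av Z^M$. Since $e^{g/b}\le1+2g/b+3\cdot2^{-b}Z$, we also have
\begin{equation}
\ln\av Z'\le2\gamma+3bM2^{-b}\av Z.\label{Z}
\end{equation}
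The last condition in (\ref{reg}) is thus preserved whenever $\gamma\le\gamma_+$.

\begin{lemma}\label{L4}
Let $\mu\in\cD$, and let $m_k(n)=\av{g^k}$ for a chain of $n$ bundles. Then $m_k(n)\asymp m'$ for $k=1,2,3$ and $n=b-1,b$. Moreover, $\mu'$ is regular.
\end{lemma}

\begin{proof}
Add one bundle to a fixed conductor $R$ of conductance $g$. By (\ref{flux}) the new conductance is $\hat g=g+\Delta_1-\Delta_2$, where
\begin{equation}
\Delta_1=2\,\mathrm{Re}\sum_{i\in R}\rho_iT_i\Sigma_{ii},\qquad \Delta_2=\sum_{i,j\in R}T_iT_j|\Sigma_{ij}|^2 .\label{step}
\end{equation}
Put $v=g/(\gamma+g)$. Equations (\ref{lower}) and (\ref{bundle}) give
\[
\av{\Delta_1}=0,\qquad \|\Delta_1\|_3\le Cg\gamma^{-1/2},\qquad cgv\le\av{\Delta_2}\le\|\Delta_2\|_3\le Cgv .
\]
Use $\hat g\le g+\Delta_1-\vartheta\Delta_2$, with $\vartheta$ a small constant, and expand the cube:
\begin{equation}
\av{\hat g^3}\le g^3(1+C/\gamma-c\vartheta v+C\vartheta^2v^2)\le g^3(1+C/\gamma-cv).\label{cube}
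\end{equation}

Now add $n_1=\lceil2\gamma\rceil$ bundles in succession and follow $G=\|g\|_3$. By (\ref{cube}) its final value is at most $Cg_R$. We claim that it is also at most $C$. Restricting the negative term in (\ref{cube}) to $g\ge G/2$ shows that each step multiplies $G^3$ by at most $1+C/\gamma-c\min(1,G/\gamma)$. After the first bundle $G\le CMb$, by Lemma \ref{L2} and (\ref{reg}). After $O(\ln b)$ more steps $G\le\gamma$. From then on $1/G$ increases by $c/\gamma$ per step as long as $G$ exceeds a constant, and $G$ never doubles in one step. This proves the claim.

The final moments of order $k\le3$ are therefore at most $C\min(g_R,1)$. Let $\tau_n$ refer to a chain of $n$ bundles. Lemma \ref{L3} gives $m_k(n)\le C\av{\tau_{n-n_1}}$. Also $\av{1/\tau_{n_1}}\le(1+C/\gamma)^{n_1}\le C$, so (\ref{comp}) gives $\av{\tau_{n-n_1}}\le C\av{\tau_n}$. Hence
\begin{equation}
m_k(n)\le C\av{\tau_n}\le Cm_1(n).\label{mom}
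\end{equation}
In the same way $\av{\tau_n}\asymp\av{\tau_{n-1}}$ and $\av{\tau_n^2}\ge c\av{\tau_{n-1}^2}$.

For a lower bound on $m_2$, put $x=2/\tau-1$ and use the Mehler-Fock expansion in Legendre functions,\cite{lebedev}
\[
\tau=\int_0^\infty P_{-1/2+is}(x)\,d\omega(s),\qquad d\omega(s)=\frac{2\pi s\tanh\pi s}{\cosh\pi s}\,ds .
\]
Applying $-\partial_x(x^2-1)\partial_x$ gives the same expansion for $\tau^2$ with an extra factor $\frac14+s^2$. By (\ref{comp}) and the addition theorem, the average of the real function $P_{-1/2+is}(x)$ is multiplicative under $\star$. It is thus non-negative for even $n$, and $\av{\tau_n^2}\ge\frac14\av{\tau_n}$. The comparison of $n$ with $n-1$ extends this to odd $n$, with another constant. Lemma \ref{L3} and H\"older's inequality now give
\[
cm_1\le\av{\tau_n^2}\le C\av{g^{5/4}}\le Cm_1^{3/4}m_2^{1/4}.
\]
So $m_2\ge cm_1$, and $m_3\ge m_2^2/m_1\ge cm_1$.

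Regularity of $\mu'$ follows from (\ref{mom}), from (\ref{Z}), and from (\ref{J}), which gives $J'\le Ce^{Cb/\gamma}\le b^C$.
\end{proof}

\begin{lemma}\label{L5}
If $K$ is large enough, the iterates of a regular law have the following properties for all $n\ge1$.

(a) If $\gamma\ge\gamma_+/2$, then $\gamma_n\ge b$ and $J_n\le(M/b)(Cb/M)^{n-1}$.

(b) If $\gamma\le2\gamma_-$, then $\gamma_n\le1$, $Q_n\le\exp(-b^{n-1})$ and $J_n\le\exp(C'b^n)$.

\noindent In particular, an orbit that leaves the window never returns.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $K$.

(a) By (\ref{bundle}) and (\ref{J}), $J_1\le Cb^{C/K}\le M/b$ for large $K$, since $d>2$. Whenever $J\le M/b$, (\ref{kappa}) and (\ref{J}) give $J'\le CbJ/M$. Finally $m\ge1/J$.

(b) Equations (\ref{step}) and (\ref{lower}) and Jensen's inequality give
\[
m_1(n+1)\le m_1(n)-\frac{c\,m_1(n)^2}{1+\gamma+m_1(n)},\qquad m_1(1)=\gamma,
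\]
so $m_1(n)\le C(1+\gamma)/n$. Chains longer than $C(1+\gamma)$ therefore have $C_0\av{\tau^{1/4}}\le\frac12$. Cutting the chain into such pieces and using (\ref{sub}) gives $Q_1\le Cb^{-cK}$.

For any law, (\ref{sub}) and Lemma \ref{L3} give $Q'\le(C_1MQ)^b$, because $\min(g,1)^{1/4}$ is subadditive. At each step the quantity $(C_1M)^2Q$ is thus at most the $b$th power of its previous value. For large $K$ it is below $1/e$ at $n=1$, so $Q_n\le M^{-2}\exp(-b^{n-1})$. The inequality $m\le bQ+b2^{-b}\av Z$ and (\ref{Z}) then give $\gamma_n\le1$ by induction. Lastly, (\ref{kappa}) and (\ref{J}) imply $2+J'\le(2+J)^b$.
\end{proof}

\emph{Linearisation.} A real function $f$ of the spectrum defines, for each $N$, a function of the symmetric $N\times N$ contraction $r$ through the eigenvalues of $1-r^\dagger r$. Call $f$ a \emph{test function} if these functions are $C^4$ up to the boundary and their derivatives of orders one to four are bounded, as multilinear forms in the trace norm, uniformly in $N$. Let $|f|_4$ be the least such bound. Examples are $g$, and $\chi(g)$ for any smooth $\chi$ with bounded derivatives. It suffices to bound derivatives in the directions $uu^T$ with $|u|=1$, since their convex hull is the unit ball of the trace norm.

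Define
\[
\psi_f(r;u)=\partial_z\partial_{\bar z}f(r+zuu^T)\big|_{z=0}.
\]
Let $\ell(f)=-\psi_f(0;1)$, evaluated for $N=1$. Let $[f]$ be the supremum, over $N$ and unit $u$, of the Lipschitz constant of $\psi_f(\cdot\,;u)$ in the trace norm. Put $\|f\|=|\ell(f)|+[f]$, so that $\|f\|\le C|f|_4$. This norm singles out the conductance, for which $\ell(g)=1$ and $[g]=0$.

For unit $u$ we have
\begin{equation}
|\psi_f(r;u)|\le C\|f\|(1+g),\qquad |\partial f/\partial T_i|\le C\|f\|(1+g).\label{psi}
\end{equation}
To see this, rotate $u$ to the first basis vector, set the first row and column of $r$ to zero, and raise the remaining singular values to one. This moves $r$ by at most $g+3$ in trace norm, to a point where $\psi_f=-\ell(f)$. The second bound follows by integrating $\psi_f=\partial_s(s\,\partial_sf)$, where $s=\rho_i^2$.

For a difference $\eta=\mu-\tilde\mu$ of laws, write $\eta[f]$ for the difference of the averages of $f$, and set
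\[
x=\eta[g],\qquad \|\eta\|=\sup_{\|f\|\le1}|\eta[f]| .
\]
Then
\begin{equation}
|\eta[f]-\ell(f)x|\le[f]\,\|\eta\| .\label{split}
\end{equation}
By (\ref{psi}) and (\ref{reg}), $\|\eta\|\le Cb/M$ for two laws in $\cD$.

Since $\star$ is commutative, any one of the $bM$ samples in a cell may be placed in the last bundle. With $\mu_t=\tilde\mu+t\eta$, the difference $\eta'=\mu'-\tilde\mu'$ is therefore given exactly by
\begin{equation}
\eta'[f]=\int_0^1\eta[\cK_{\mu_t}f]\,dt,\qquad \cK_\mu f(A)=bM\av{f(R\star(B\oplus A))}.\label{lin}
\end{equation}
Here $R$ is a chain of $b-1$ bundles and $B$ is a bundle of $M-1$ samples, all built from $\mu$. The next lemma shows that $\cK_\mu$ is close to an operator of rank one.

\begin{lemma}\label{L6}
Let $\mu,\tilde\mu\in\cD$ and $\Lambda=bMm'/\gamma^2$. Then
\begin{gather}
\ell(\cK_\mu g)\ge c\Lambda,\qquad|\ell(\cK_\mu f)|\le C\Lambda\|f\|,\qquad[\cK_\mu f]\le C\gamma^{-1/2}\Lambda\|f\|,\label{gap}\\
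|\cK_\mu f|_4\le C'|f|_4,\qquad\|(\cK_\mu-\cK_{\tilde\mu})f\|\le C'\|\mu-\tilde\mu\|^{1/4}|f|_4.\label{holder}
\end{gather}
For any law, $\|\cK_\mu f\|\le C'\|f\|$, with $C'$ depending on $b$ and on upper bounds for $J$ and $\av Z$.
\end{lemma}

\begin{proof}
Fix $R$, and evaluate $f$ on the reflection matrix $r=-\rho_R+t_R\Sigma_{RR}t_R$ at its free end. Let $h(\rho_A)$ be the average over $B$ and the node. The matrix $r$ is holomorphic in $\rho_A$. Under $\rho_A\to\rho_A+zuu^T+\zeta ww^T$ we have
\[
\partial_zr=v_uv_u^T,\qquad\partial_\zeta r=v_wv_w^T,\qquad\partial_\zeta v_u=(w^T\Sigma u)\,v_w,\qquad\text{where }v_u=t_R(\Sigma u)_R .
\]
Holomorphy means that no other term appears in the chain rule, so
\[
\psi_h(\rho_A;u)=\av{\psi_f(r;v_u)}.
\]
The function $\psi_f(r;v)$ is a homogeneous real quartic polynomial in $v$. By (\ref{psi}),
\begin{align*}
|\psi_f(r;v_u)|&\le C\|f\|(1+g(r))\,|v_u|^4,\\
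|\partial_\zeta\psi_f(r;v_u)|&\le C\|f\|\Big(|v_w|^2|v_u|^4+(1+g(r))\,|w^T\Sigma u|\,|v_w|\,|v_u|^3\Big).
\end{align*}
From (\ref{bundle}) and (\ref{step}) we have, uniformly in $A$,
\[
\big\||v_u|^2\big\|_8\le Cg_R/\gamma,\qquad\|w^T\Sigma u\|_{16}\le C\gamma^{-1/2},\qquad\|g(r)\|_{16}\le Cg_R .
\]
H\"older's inequality now gives
\begin{equation}
|\ell(h)|+\gamma^{1/2}[h]\le C\gamma^{-2}(g_R^2+g_R^3)\|f\|.\label{h}
\end{equation}
For $f=g$ we have $\ell(h)=\av{|v_u|^4}$, with $A$ one ideal channel. By (\ref{lower}) and Jensen's inequality,
\[
\ell(h)\ge\frac{cg_R^2}{(\gamma+g_R)^2}\ge\frac{c}{4\gamma^2}\Big(g_R^2-\frac{g_R^3}\gamma\Big).
\]
Averaging over $R$ and using Lemma \ref{L4} proves (\ref{gap}). The assertion for a general law follows in the same way from the bound stated after (\ref{bundle}) and from $\av{Z(R)}\le\av Z^M$.

A derivative of $r$ of order $k$ in directions $u_iu_i^T$ is the sum over permutations of
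\[
v_{u_1}(u_1^T\Sigma u_2)\cdots(u_{k-1}^T\Sigma u_k)\,v_{u_k}^T .
\]
Derivatives of $f(r)$ of order at most four thus involve at most eight factors of $\Sigma$, and (\ref{bundle}) gives the first bound in (\ref{holder}). As (\ref{bundle}) controls sixteen factors, it also supplies the uniform integrability needed to differentiate under the average, up to the boundary $\|\rho_A\|=1$.

Finally let $D=(\cK_\mu-\cK_{\tilde\mu})f$, with $|f|_4=1$, and let $\delta=\|\mu-\tilde\mu\|<1$. Hold $A$ fixed and interpolate the law of the other $bM-1$ samples as in (\ref{lin}). Each term is controlled by (\ref{h}), uniformly in $A$. Indeed, if $A$ lies in the last bundle then (\ref{bundle}) is unaffected, and if it lies in $R$ then Lemma \ref{L2} bounds $\av{Z(R)}$ using another bundle. Hence $\sup|D|\le C'\delta$. We also know that $|D|_4\le C'$.

Given $r,u,w$, let $\Pi$ be the projection on the orthogonal complement of $u$ and $w$. The matrices
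\[
(1-s)r+s\,\Pi r\Pi^T+zuu^T+\zeta ww^T,\qquad|z|+|\zeta|\le s\le s_0\le1,
\]
are contractions, and $r-\Pi r\Pi^T$ has trace norm at most four. On this five dimensional cone the cubic Taylor polynomial of $D$ at $r$ is bounded by $C'(\delta+s_0^4)$. By rescaling and the equivalence of norms on cubic polynomials, its coefficients are at most $C'(\delta+s_0^4)/s_0^3$. The choice $s_0=\delta^{1/4}$ gives $\|D\|\le C'\delta^{1/4}$.
\end{proof}

\section{Results}

Throughout this section $d>2$, $b\ge b_0(d)$ is fixed, and sizes are powers of $b$. The first result is that, in the critical window, the mean conductance determines the whole distribution.

\begin{theorem}\label{T1}
Consider two samples of sizes $L\le\tilde L$, possibly with different bond laws, whose mean conductances lie in the window (\ref{window}). For every smooth $\chi$ whose first three derivatives are bounded by one,
\[
|\av{\chi(g)}-\av{\chi(\tilde g)}|\le C\big(|\av g-\av{\tilde g}|+L^{-1/3}\big).
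\]
The percentiles satisfy
\[
\int_0^1|g_q-\tilde g_q|\,dq\le C\big(|\av g-\av{\tilde g}|+L^{-1/3}\big)^{1/3}.
\]
Also $\av{2^g}\le2^{b/2}$, so every moment is bounded uniformly in $L$.
\end{theorem}

\begin{proof}
Put $\varepsilon=b^{-2/5}$ and $\theta=b^{-1/3}$. Call a non-zero difference $\eta$ of two laws in $\cD$ \emph{relevant} if $|x|\ge\varepsilon\|\eta\|$. Since $\gamma^{-1/2}\ll\varepsilon$, equations (\ref{split}), (\ref{lin}) and (\ref{gap}) show that a relevant difference satisfies
\begin{equation}
x'/x\asymp\int_0^1\Lambda(\mu_t)\,dt>0 .\label{sign}
\end{equation}

Now take any two laws in $\cD$ whose images are also in $\cD$. Along the segment joining them,
\[
\frac{d\ln m'(\mu_t)}{dt}=\frac{\ell(\cK_{\mu_t}g)}{m'(\mu_t)}\,x+O\big(bM\gamma^{-5/2}\|\eta\|\big).
\]
The first term has a fixed sign. The second is $O(b^2\gamma^{-5/2})$, which is small for large $b$. So $Mm'(\mu_t)$ stays in $[\gamma_-/2,2\gamma_+]$, and $\Lambda(\mu_t)\asymp\ln b$. It follows that
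\[
\|\eta'\|\le C\ln b\,\big(|x|+\gamma_-^{-1/2}\|\eta\|\big).
\]
There are thus two cases:
\begin{equation}
\begin{array}{ll}
\eta\text{ relevant:}& x'/x\asymp\ln b,\quad x'/x\ge2,\quad\|\eta'\|\le C|x'|,\quad\eta'\text{ relevant};\\[2pt]
\eta\text{ not relevant:}\quad&\|\eta'\|\le C\varepsilon\ln b\,\|\eta\|\le\theta\|\eta\| .
\end{array}\label{cone}
\end{equation}
If two orbits stay in $\cD$ for $n$ steps, then either $\eta_{n-1}$ is relevant or none of $\eta_0,\dots,\eta_{n-1}$ is. In both cases
\begin{equation}
\|\eta_n\|\le C(|x_n|+\theta^n).\label{sps}
\end{equation}

By Lemmas \ref{L4} and \ref{L5}, the orbits leading to our two samples lie entirely in $\cD$. Apply (\ref{sps}) to their last $n=\log_bL$ steps. Since $\|\chi(g)\|\le C$, this proves the first assertion. (A bound on the fourth derivative of $\chi$ is dispensed with by smoothing.)

The integral in the second assertion equals the supremum of $|\av{\chi(g)}-\av{\chi(\tilde g)}|$ over all $\chi$ with Lipschitz constant one. Smoothing $\chi$ on a scale $s\le1$ bounds it by $C(s+s^{-2}\|\eta_n\|)$, and we take $s=\|\eta_n\|^{1/3}$. The last assertion follows from (\ref{reg}).
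\end{proof}

We now tune the disorder through the transition. A \emph{disorder family} is a bond transmission $T(W,\omega)$, with $\omega$ random and $W$ in a compact interval, that is continuously differentiable in $W$. We require that $\partial_WT$ be bounded and non-positive, that $\av{\partial_WT}<0$, and that $M\av T$ pass from above the window to below it.

An example is a site energy $W\omega$ with the box distribution, $|\omega|\le\frac12$, placed in a tight binding chain with unit hopping at the band centre. Then
\[
T=\frac4{4+W^2\omega^2},\qquad\av T=\frac4W\arctan\frac W4,\qquad\av{1/T}=1+\frac{W^2}{48},
\]
and all our assumptions hold for $1\le W\le b^d$.

\begin{theorem}\label{T2}
There are an exponent $\nu>0$ and distributions $P_X$, $X\in\mathbb R$, depending only on $d$ and $b$, with the following properties. Each disorder family has a critical disorder $W_c$ and a constant $a>0$ such that:

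(i) As $L\to\infty$, $g\to\infty$ in probability for $W<W_c$, and $g\to0$ in probability for $W>W_c$.

(ii) If $L\to\infty$ and $W$ varies so that
\begin{equation}
a\,(W_c-W)L^{1/\nu}\to X,\label{X}
\end{equation}
then the distribution of $g$ converges to $P_X$, and all its moments converge. If $F_q(X)$ are the percentiles of $P_X$, then
\[
\int_0^1|g_q-F_q(X)|^p\,dq\to0\qquad(1\le p<\infty),
\]
and $g_q\to F_q(X)$ for all but at most countably many $q$.

(iii) Let $\xi=|W-W_c|^{-\nu}$. For every $q\in(0,1)$ there are positive $c_q,C_q$, independent of $W$ and $L$, such that for $W$ near $W_c$ and $L\ge C_q\xi$,
\[
c_q\,L/\xi\le-\ln g_q\le C_q\,L/\xi\quad(W>W_c),\qquad g_q\ge c_q(L/\xi)^{(d-2)/2}\quad(W<W_c).
\]

(iv) The first three moments of $P_0$ are all $\asymp b^{2-d}/\ln b$, so its standard deviation is much larger than its mean. The exponent satisfies $b^{1/\nu}\asymp\ln b$.
\end{theorem}

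Part (ii) is Shapiro's scaling law, with $X$ multiplied by $b^{1/\nu}$ when $L$ is multiplied by $b$. Parts (i) and (iii) show that every percentile has the same critical disorder and the same exponent. This is the consistency that Ref.~\onlinecite{smo} tested for four percentiles on the cubic lattice.

\begin{proof}
From here on $C'$ may also depend on the family and on $X$.

\emph{The critical point.} For two bond laws in the family, (\ref{psi}) and the monotonicity of $T$ give
\[
\|\eta_0\|\le C\av{|T-\tilde T|}=C|x_0|,
\]
so their difference is relevant. Let $I_n$ be the set of $W$ for which $\mu_0,\dots,\mu_n\in\cD$. We claim that $I_n$ is a closed interval, mapped onto the window by the continuous decreasing function $\gamma_n(W)$.

This holds for $n=0$. If it holds for $n$, then $\gamma_{n+1}$ is continuous and strictly decreasing on $I_n$, by (\ref{sign}) and (\ref{cone}). By Lemma \ref{L5} it lies above the window at one end of $I_n$ and below it at the other. This proves the claim.

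Since $|x_n|\ge2^n|x_0|$, the intervals shrink to one point $W_c$. The orbit leaves the window upwards for $W<W_c$ and downwards for $W>W_c$, so Lemma \ref{L5} proves (i). The same lemma shows that the critical orbit $\mu_n^c$ has $2\gamma_-<\gamma<\gamma_+/2$.

The difference of two orbits that stay in $\cD$ for ever can never be relevant, so it is $O(\theta^n)$. Applying this to $\mu^c_n$ and $\mu^c_{n+1}$ shows that the critical orbit is a Cauchy sequence. Applying it to two families shows that their critical orbits merge. We may therefore define, independently of the family,
\[
\delta(\mu)=\lim_n\|\mu-\mu_n^c\|,\qquad\text{with }\delta(\mu_n^c)\le C\theta^n .
\]

\emph{The relevant eigenvalue.} Complete the test functions, modulo constants, in the norm $\|\cdot\|$. By (\ref{gap}) and (\ref{holder}), the operators $\cK_{\mu_n^c}$ converge strongly on this space. Their limit $\cK_*$ is independent of the family and satisfies (\ref{gap}) with $\Lambda$ replaced by $\ln b$ and $\gamma$ by $\gamma_-$.

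These bounds show that $f\mapsto\cK_*f/\ell(\cK_*f)$ maps the set $\{\ell(f)=1,\ [f]\le\varepsilon\}$ into itself, with Lipschitz constant $C\gamma_-^{-1/2}\le\frac12$. Its fixed point satisfies
\[
\cK_*f_*=\lambda f_*,\qquad\lambda\asymp\ln b .
\]
We define $\nu=\ln b/\ln\lambda$, so that $L^{1/\nu}=\lambda^n$.

Iterate this map $k$ times starting from $g$, but with $\cK_{\mu_n^c}$ in place of $\cK_*$ and $n$ large. The result is a test function $f_k$ with $\|f_k-f_*\|\le2^{-k}$ and $|f_k|_4\le(C')^{k+1}$. For $\mu\in\cD$, (\ref{holder}) then gives
\[
\|(\cK_\mu-\cK_*)f_*\|\le C'2^{-k}+(C')^{k+1}\delta(\mu)^{1/4}.
\]
Taking $k$ to be a small multiple of $-\ln\delta(\mu)$ bounds this by $C'\delta(\mu)^\alpha$, for some $\alpha>0$.

Define the scaling field $\phi=\eta[f_*]$. By (\ref{lin}), for any two laws in $\cD$,
\begin{equation}
|\phi'-\lambda\phi|\le C'\max\{\delta(\mu),\delta(\tilde\mu)\}^\alpha\,\|\eta\| .\label{koenigs}
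\end{equation}
Since $|\phi-x|\le\varepsilon\|\eta\|$, we may replace $x_n$ by $\phi_n$ in (\ref{sps}).

\emph{The scaling variable.} Take $\eta_j=\mu_j(W)-\mu_j^c$ with $W\in I_n$, $W\ne W_c$. For $j\le n$, (\ref{cone}) gives
\[
\|\eta_j\|\asymp|x_j|,\qquad\phi_j/x_j\asymp1,\qquad\delta(\mu_j)\le C(\theta^j+2^{j-n}|\phi_n|).
\]
The ratios $\phi_{j+1}/\lambda\phi_j$ lie between positive constants. We may thus take logarithms in (\ref{koenigs}) and sum, to obtain
\begin{equation}
\left|\ln\frac{\phi_n}{\lambda^{n-j}\phi_j}\right|\le C'\big(\theta^{\alpha j}+|\phi_n|^\alpha\big),\qquad0\le j\le n .\label{dist}
\end{equation}

The case $j=0$ shows that, while the orbit is in $\cD$, $|x_n|$ equals $\lambda^n|W-W_c|$ up to a factor $C'$. Inside the window $|x_n|\le\gamma_+/M$, at the exit $|x_n|\ge\gamma_-/M$, and one step multiplies $|x_n|$ by at most $C'$. The orbit therefore leaves the window at a size equal to $\xi$ up to a factor $C'$. Markov's inequality gives
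\[
q/J\le g_q\le[Q/(1-q)]^4,
\]
the upper bound being valid when it is less than one. Lemma \ref{L5}, applied from the exit onwards, proves (iii).

For fixed $j$, (\ref{lin}) expresses $\phi_j$ as $\eta_0$ applied to a product of $j$ averaged operators acting on $f_*$. As $W\to W_c$ these operators converge strongly, by (\ref{holder}). The functionals $\eta_0/(W_c-W)$ are bounded, and they converge on each test function because $T$ is differentiable. Hence $a_j=\lim\phi_j/(W_c-W)$ exists and is positive. By (\ref{dist}), $a_j\lambda^{-j}$ converges to a limit $a>0$.

Assume (\ref{X}), with $L=b^n$. There is a $k_0$, depending on $X$, such that $\mu_{n-k_0}\in\cD$ for large $n$. Fix $k\ge k_0$. Use (\ref{dist}) at step $n-k$, and let first $n$ and then $j$ tend to infinity. This gives
\begin{equation}
\limsup_{n\to\infty}|\phi_{n-k}-X\lambda^{-k}|\le C'\lambda^{-(1+\alpha)k}.\label{match}
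\end{equation}

\emph{Convergence and universality.} Take any two sequences satisfying (\ref{X}) with the same $X$. Their sizes $b^n$, $b^{\tilde n}$ and their disorder families may differ. Put
\[
E_k=\limsup\big|(\mu_{n-k}-\tilde\mu_{\tilde n-k})[f_*]\big| .
\]
The critical orbits merge, so (\ref{match}) gives $E_k\le C'\lambda^{-(1+\alpha)k}$. By (\ref{sps}), $\limsup\|\mu_{n-k}-\tilde\mu_{\tilde n-k}\|\le CE_k$. Then (\ref{koenigs}) gives
\[
E_{k-1}\le\lambda(1+C'\lambda^{-\alpha k})E_k\qquad(k>k_0).
\]
Thus $E_{k_0}\le C'\lambda^kE_k\le C'\lambda^{-\alpha k}$ for every $k>k_0$, and $E_{k_0}=0$.

During the remaining $k_0$ steps $J$ and $\av Z$ stay bounded, by (\ref{J}) and $\av Z'\le\av Z^M$. The last assertion of Lemma \ref{L6} therefore gives $\|\mu_n-\tilde\mu_{\tilde n}\|\to0$. The bound on $\av Z$ also makes the distributions of $g$ tight and every power of $g$ uniformly integrable. Since the two sequences were arbitrary, all limit points coincide, and we call the limit $P_X$.

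Weak convergence implies convergence of $g_q$ wherever the monotone function $q\mapsto F_q(X)$ is continuous. Uniform integrability gives convergence of the moments and of the percentiles in $L^p(dq)$. This proves (ii). Lemma \ref{L4}, applied along the critical orbit, completes (iv).
\end{proof}

\section{Conclusion}

On Migdal-Kadanoff lattices with large cells, in three dimensions and in every other dimension $d>2$, the conductance distribution obeys single parameter scaling near the Anderson transition. The critical point has exactly one relevant direction, and all other perturbations in $\cD$ decay at least as fast as $L^{-1/3}$. The scaling law includes the high conductance tail: every moment has a finite universal limit, so neither growing cumulants\cite{akl} nor a power law tail\cite{shapiro90} occurs on these lattices. The second parameter of the approximate recursion\cite{crs} is also absent.

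The small parameter in the proof is the inverse conductance of a bundle, of order $\ln b/b$, although the conductance of a whole sample is broadly distributed. We have not estimated $b_0(d)$. As usual for hierarchical lattices the exponent depends on the cell, here as $\nu\sim\ln b/\ln\ln b$, and it is not an estimate of the exponent for the cubic lattice. A proof for small cells, and above all for the cubic lattice, remains to be found.

\begin{thebibliography}{99}
\bibitem{aalr} E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{atfa} P. W. Anderson, D. J. Thouless, E. Abrahams and D. S. Fisher, Phys. Rev. B \textbf{22}, 3519 (1980).
\bibitem{shapiro87} B. Shapiro, Philos. Mag. B \textbf{56}, 1031 (1987).
\bibitem{smo} K. Slevin, P. Marko\v{s} and T. Ohtsuki, Phys. Rev. B \textbf{67}, 155106 (2003); arXiv:cond-mat/0208157.
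\bibitem{so14} K. Slevin and T. Ohtsuki, New J. Phys. \textbf{16}, 015012 (2014).
\bibitem{markos} P. Marko\v{s}, arXiv:cond-mat/0211037.
\bibitem{akl} B. L. Altshuler, V. E. Kravtsov and I. V. Lerner, Phys. Lett. A \textbf{134}, 488 (1989).
\bibitem{shapiro90} B. Shapiro, Phys. Rev. Lett. \textbf{65}, 1510 (1990).
\bibitem{suslov} I. M. Suslov, arXiv:1611.02522.
\bibitem{crs} A. Cohen, Y. Roth and B. Shapiro, Phys. Rev. B \textbf{38}, 12125 (1988).
\bibitem{berker} A. N. Berker and S. Ostlund, J. Phys. C \textbf{12}, 4961 (1979).
\bibitem{ajs} D. P. Arovas, M. Janssen and B. Shapiro, arXiv:cond-mat/9702146; A. Weymer and M. Janssen, arXiv:cond-mat/9805063.
\bibitem{am} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{al} A. Aggarwal and P. Lopatto, \emph{Mobility edge for the Anderson model on the Bethe lattice}, preprint (2025).
\bibitem{openai} OpenAI, \emph{Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three}, preprint, github.com/openai/math (2026).
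\bibitem{bs} P. M. Bleher and Ya. G. Sinai, Commun. Math. Phys. \textbf{33}, 23 (1973).
\bibitem{zolotarev} V. M. Zolotarev, \emph{Modern Theory of Summation of Random Variables} (VSP, Utrecht, 1997).
\bibitem{iwz} For chains of such cavities see S. Iida, H. A. Weidenm\"uller and J. A. Zuk, Ann. Phys. (N.Y.) \textbf{200}, 219 (1990).
\bibitem{beenakker} C. W. J. Beenakker, Rev. Mod. Phys. \textbf{69}, 731 (1997).
\bibitem{fm} W. A. Friedman and P. A. Mello, J. Phys. A \textbf{18}, 425 (1985).
\bibitem{meckes} E. S. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups} (Cambridge University Press, 2019), Chap. 5.
\bibitem{hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (American Mathematical Society, 1963).
\bibitem{lebedev} N. N. Lebedev, \emph{Special Functions and Their Applications} (Dover, New York, 1972), Chaps. 7 and 8.
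\end{thebibliography}

\end{document}
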